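# Sharp convergence rates for neural network performance iteration in finite-horizon stochastic control

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NNContPI algorithm of Huré, Pham, Bachouch and Langrené learns feedback controls backward in time by minimizing simulated costs over ReLU networks. Their error bound contains the norm of the networks raised to a power close to the horizon $N$. We determine the exact worst-case statistical error of this algorithm. With $M$ simulations, $K$ neurons, state dimension $d$, transition densities bounded by $R$ and closed-loop Lipschitz constant $\Lambda$, its order for each $N$ is
$$\min\Big\{1,\ \max_{0\le j<N}R^{j}\sqrt{\tfrac KM\log\big(1+\Lambda^{2d(N-j)/(d+3)}/K\big)}\Big\}.$$
The upper bound needs neither a Lipschitz density nor an optimal feedback. For Hölder optimal controls it gives a convergence exponent independent of the horizon. The lower bound holds for time-homogeneous problems and for every choice of empirical minimizers. It shows that no bound polynomial in the horizon holds under these assumptions.

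## 1. Introduction

Consider a state process in $\mathcal X\subset\mathbb R^d$, driven by i.i.d. noises $(\varepsilon_n)$ and by an adapted control $\alpha$ with values in a closed set $\mathbb A\subset\mathbb R^q$:
$$X_{n+1}=F(X_n,\alpha_n,\varepsilon_{n+1}),\qquad n=0,\dots,N-1.$$
The controller minimizes $\mathbb E[\sum_{n<N}f(X_n,\alpha_n)+g(X_N)]$. With $P^a\varphi(x)=\mathbb E\varphi(F(x,a,\varepsilon_1))$, the value functions solve
$$V_N=g,\qquad Q_n(x,a)=f(x,a)+P^aV_{n+1}(x),\qquad V_n(x)=\inf_{a\in\mathbb A}Q_n(x,a).$$

When $d$ is large, a common approach represents the feedback by neural networks trained on simulated paths. Han and E [3] train all dates together. Huré, Pham, Bachouch and Langrené [6] train one date at a time, going backward, and call this performance iteration (NNContPI). Their networks form a class $\mathcal A$ with $K$ neurons, inner weights bounded by $\eta$, and outer weights of total size $\gamma$. For $h=N-n$, Theorem 4.6 of [6] bounds the mean excess cost of the learned policy by
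$$O\Big(\frac{\rho_M^{h-1}\gamma^{h-1}\eta^{h-2}}{\sqrt M}+\max_{n\le k<N}\inf_{A\in\mathcal A}\mathbb E|A(X_k)-a_k^{\rm opt}(X_k)|\Big),\tag{1.1}$$
where $\rho_M$ measures the Lipschitz constant of $F$. In general $\gamma\eta$ must grow for the second term to vanish, so the resulting exponent of $M$ is of order $1/h$. The authors single this out as the weakness of the method.

Three lines of work bear on whether this loss is real.

- For finitely parametrized policies, covering arguments involve Lipschitz constants only through logarithms. This goes back at least to Ng and Jordan [11]. He, Filipović and Gonon [5] recently obtained a statistical error $\sqrt{K\log K/M}$ in this way for random-feature policies trained over all dates.
- Reppen and Soner [12] showed that large networks can overlearn by anticipating the simulated noise. Baros, Cohen and Reisinger [2] prove generalization bounds for a regularized backward scheme.
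- NNContPI is a form of policy search by dynamic programming [1]. For finite policy classes and layered state spaces, Krishnamurthy, Li and Sekhari [7] proved that this scheme can amplify errors exponentially in the horizon. See also Li [8].

These results do not identify the error of NNContPI as a function of the width and the norm of the networks. We do so for the unmodified algorithm. Theorem 4.1 is an upper bound for all widths, and Theorem 4.6 shows that each of its statistical terms is attained. For narrow networks the upper bound has the order that the argument of [11] suggests. The main new points are the rate for wide networks, the transition between the two regimes, and the lower bound. As in [6], the optimization error is left aside.

Section 2 gives two facts about networks and Section 3 recalls the algorithm. Section 4 contains the theorems and their proofs. The lemmas are proved in the appendices.

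## 2. Preliminaries on neural networks

Throughout, $\mathcal X$ is a compact subset of the Euclidean unit ball, and $\mathbb R^q$ carries the maximum norm. The letters $c,C$ denote positive constants that depend only on $d$ and $q$ and may change from line to line.

### 2.1. The policy class

Let $K\ge1$, $\gamma,\eta\ge1$ and $\Gamma=\gamma\eta$. The class $\mathcal A$ consists of the maps $A=\sigma(u_1,\dots,u_q)$, where $\sigma:\mathbb R^q\to\mathbb A$ is a fixed 1-Lipschitz map and each $u_l$ has the form
$$u(x)=\beta_0+\sum_{i=1}^K\beta_i(w_i\cdot x+b_i)_+,\qquad |w_i|\le\eta,\quad \sum_{i=0}^K|\beta_i|\le\gamma .$$
Every $A\in\mathcal A$ is $\Gamma$-Lipschitz. We work in either of two settings.

**(i)** The biases satisfy $|b_i|\le\eta$.

**(ii)** The biases are free, as in [6], and $\sigma$ acts coordinatewise by nondecreasing functions whose ranges have length at most $2\Gamma$. Sigmoids and clipping are examples.

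Some such restriction is needed to control the empirical cost. Take free biases, $\sigma={\rm id}$, $N=1$, $f=0$, $g(x)=x$ and $F=\cos(\xi a+2\pi U)$, with $\xi,U$ independent and uniform on $[0,1]$. Every policy costs $0$. Yet by Kronecker's theorem, the infimum of the empirical cost over constant policies is almost surely $-1$ for every $M$.

### 2.2. Covering and interpolation

Set
$$\theta=\frac{2d}{d+3},\qquad H(t)=K\log\Big(1+\frac{t^\theta}{K}\Big).$$
By concavity of the logarithm,
$$\log(1+t^\theta)\le H(t)\le t^\theta,\qquad H(st)\le s^\theta H(t)\quad(s\ge1).\tag{2.1}$$
We write $\mathcal N(\mathcal F,\tau)$ for the number of balls of radius $\tau$ needed to cover $\mathcal F$.

**Lemma 2.1.** *For every probability measure $\nu$ on $\mathcal X$ and every $\tau\in(0,1]$, we have $\log\mathcal N(\mathcal A,\tau)\le CH(\Gamma/\tau)$ in $L^2(\nu)$.*

**Lemma 2.2.** *Let $0<\ell\le1/4$, and let $Z$ be a set of $S$ points of $\ell\mathbb Z^d$ of norm at most $1/4$. Every function on $Z$ bounded by $c\,\ell^{3/2}S^{-1/2}$ is the restriction of some $\sum_{i=1}^S\beta_i(w_i\cdot x+b_i)_+$ with $|w_i|=1$, $|b_i|\le1$ and $\sum|\beta_i|\le1$.*

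The proofs are in Appendices A and B. For infinite width and Lebesgue measure, the sharp entropy $\tau^{-\theta}$ is due to Siegel and Xu [13]. We use their multiscale decomposition, with half-space nets in the spirit of Matoušek [9], and add a step that accounts for the width. Lemma 2.2 uses the Fourier method of discrepancy theory [10].

## 3. Description of the algorithm

Fix a training distribution $\mu$ on $\mathcal X$. For $n=N-1,\dots,0$, NNContPI performs two operations.

1. It draws a fresh i.i.d. sample $(X^{m},\varepsilon^m_{n+1},\dots,\varepsilon^m_N)_{m\le M}$ with $X^m\sim\mu$. Let $Y^m(a)$ be the total cost of the path that starts from $X^m$ at time $n$, is driven by these noises, and uses the action $a$ followed by the policies $\hat a_{n+1},\dots,\hat a_{N-1}$.
2. It chooses, measurably, a minimizer $\hat a_n$ of $\widehat{\mathcal J}_n(A)=\frac1M\sum_mY^m(A(X^m))$.

The minimum is taken over the uniform closure of $\mathcal A$. This set is compact and satisfies the same Lipschitz and covering bounds, so we also denote it by $\mathcal A$. The cost of the learned policy is given by $\hat V_N=g$ and
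$$\hat V_n(x)=f(x,\hat a_n(x))+P^{\hat a_n(x)}\hat V_{n+1}(x)\ \ge\ V_n(x).$$
We study the error $\mathcal E_n=\mathbb E\int(\hat V_n-V_n)\,d\mu$.

## 4. Convergence analysis

We use the assumptions of [6], without the Lipschitz condition on the density.

**(Hd)** $P^a(x,dy)=r(x,a;y)\mu(dy)$ with $r\le R$.

**(HR)** $f$ and $g$ are bounded by $1$ and 1-Lipschitz in each argument. Other constants are handled by scaling.

**(HF)** $|F(x,a,e)-F(x',a',e)|\le\varrho(e)(|x-x'|+|a-a'|)$, where $\varrho\ge1$.

Let $\rho$ be any finite number with
$$\rho\ \ge\ \min\Big\{\mathbb E\max_{m\le M}\varrho(\varepsilon^m),\ \big(\mathbb E\varrho(\varepsilon)^2\big)^{1/2}\Big\},\qquad\text{and set}\quad\Lambda=\rho(1+\Gamma).$$
The first term of the minimum is the $\rho_M$ of (1.1). By induction, (HR) and (HF) make $V_n$ and $Q_n$ uniformly continuous.

### 4.1. Upper bound

Define the approximation error by
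$$\varepsilon_n^{\rm approx}=\inf_{A\in\mathcal A}\int\big(Q_n(x,A(x))-V_n(x)\big)\,\mu(dx).$$

**Theorem 4.1.** *Under (Hd), (HR) and (HF), for all $M,K,\gamma,\eta\ge1$ and $n<N$,*
$$\mathcal E_n\le\sum_{k=n}^{N-1}R^{k-n}\Big[C(N-k)\sqrt{\frac{H(\Lambda^{N-k})}{M}}+\varepsilon_k^{\rm approx}\Big].\tag{4.1}$$

**Remark 4.2.** **1.** Suppose, as in [6], that $r$ is $[r]_L$-Lipschitz in $a$ and that an optimal feedback exists. Since $|V_{k+1}|\le N-k$,
$$\varepsilon_k^{\rm approx}\le\big(1+(N-k)[r]_L\big)\inf_{A\in\mathcal A}\int|A-a_k^{\rm opt}|\,d\mu.\tag{4.2}$$
Hence (1.1) holds with its first term replaced by
$$\sqrt{H(\Lambda^h)/M}\ \le\ \min\Big\{\sqrt{3hK\log\Lambda/M},\ \ \Lambda^{hd/(d+3)}/\sqrt M\Big\}.$$

**2.** When $h\ge2(d+3)/3$, the second expression improves on (1.1) at every width. For shorter horizons the exponents printed in (1.1) can be smaller than ours; for $h=1$ the printed term even decreases in $\eta$. Corollary 4.7 shows that no bound smaller than ours holds uniformly over problems. With all Lipschitz factors retained, the argument of [6] gives $\Lambda^h/\sqrt M$.

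**Comment.** The norm of the networks may now grow like any power of $M$, provided that $K\log M=o(M)$. This removes the horizon from the convergence exponent.

**Proposition 4.3.** *Assume in addition that $r$ is Lipschitz in $a$, that $\mathbb E\varrho(\varepsilon)<\infty$, and that $\sigma$ is the identity or the clipping onto a box $\mathbb A$. Suppose that there are optimal feedbacks that extend to $C^s$ functions on the unit ball, with $0<s<(d+3)/2$. Take $K=\lceil(M/\log M)^{d/(d+2s)}\rceil$, and take $\Gamma\ge K^{(d+3-2s)/(2d)}$ growing at most polynomially in $M$. Then, for every $N$,*
$$\mathcal E_0=O\big((\log M/M)^{s/(d+2s)}\big).$$

**Proof.** By Yang and Zhou [16, Corollary 2.4], networks with $K$ neurons and norm $\Gamma$ approximate a $C^s$ function uniformly on the ball with error $O(K^{-s/d}+\Gamma^{-2s/(d+3-2s)})$. So (4.2) is $O(K^{-s/d})$. We may take $\rho=M\mathbb E\varrho(\varepsilon)$, and then $H(\Lambda^N)=O(K\log M)$. Insert both bounds in (4.1). ∎

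To prove Theorem 4.1, introduce
$$\mathcal J_n(A)=\int\big[f(x,A(x))+P^{A(x)}\hat V_{n+1}(x)\big]\mu(dx),\qquad \varepsilon_n^{\rm esti}=\sup_{A\in\mathcal A}\big|\widehat{\mathcal J}_n(A)-\mathcal J_n(A)\big|.$$

**Lemma 4.4.** *We have $\mathbb E\,\varepsilon_n^{\rm esti}\le C(N-n)\sqrt{H(\Lambda^{N-n})/M}$, whatever the distribution $\mu$.*

**Proof.** See Appendix C. ∎

**Proof of Theorem 4.1.** We use the recursion of [6]. For $A\in\mathcal A$, the minimality of $\hat a_n$ gives
$$\int\hat V_n\,d\mu=\mathcal J_n(\hat a_n)\le\mathcal J_n(A)+2\varepsilon_n^{\rm esti}.$$
Since $\hat V_{n+1}\ge V_{n+1}$, (Hd) gives
$$\mathcal J_n(A)\le\int Q_n(x,A(x))\,\mu(dx)+R\int(\hat V_{n+1}-V_{n+1})\,d\mu .$$
Therefore $\mathcal E_n\le2\mathbb E\varepsilon_n^{\rm esti}+\varepsilon_n^{\rm approx}+R\,\mathcal E_{n+1}$, with $\mathcal E_N=0$. Apply Lemma 4.4 and iterate. ∎

**Remark 4.5.** In the setting of (4.2), suppose that date $n$ is trained under the law $\mu_n$ of the optimally controlled state, and that errors are measured under $\mu_n$. Then $\mathcal J_n(A)-\mathcal J_n(a_n^{\rm opt})$ is bounded as in (4.2), and
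$$\mathcal J_n(a^{\rm opt}_n)-\int V_n\,d\mu_n=\int(\hat V_{n+1}-V_{n+1})\,d\mu_{n+1}.$$
So (4.1) holds with $R=1$ and with the right side of (4.2) as approximation error. Its statistical part is then at most $CN^{5/2}\sqrt{K\log\Lambda/M}$.

### 4.2. Lower bound

Take either $\mathbb A=\mathbb R^q$ and $\sigma={\rm id}$ in setting (i), or $\mathbb A=[-\Gamma,\Gamma]^q$ with clipping in setting (ii). Let $\mathcal P(R,\rho)$ be the set of problems $(\mathcal X,\mu,F,f,g)$ with the following properties: (Hd), (HR) and (HF) hold with $\varrho\equiv\rho$; the density is Lipschitz in $(x,a)$; and one policy of $\mathcal A$ is optimal at all dates. These problems have no approximation error.

**Theorem 4.6.** *There are $c,C>0$ such that the following holds. Let $K,\Gamma,\rho\ge C$ and $M\ge C\log(2N)$. Let $R\ge C$ if $q\ge2$, and $R\ge CN$ if $q=1$. For each $j\in\{0,\dots,N-1\}$ there is a problem in $\mathcal P(R,\rho)$ such that, for every choice of minimizers,*
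$$\mathcal E_0\ge c\min\Big\{\frac1{(j+1)^3},\ \Big(\frac R{1000}\Big)^{j}\sqrt{\frac{H\big((c\Lambda)^{N-j}\big)}M}\Big\}.\tag{4.3}$$

Combining the two theorems with (2.1) and $\mathcal E_0\le2(N+1)$ gives the exact rate.

**Corollary 4.7.** *Under the conditions of Theorem 4.6, up to factors depending only on $N,d,q$,*
$$\sup_{\mathcal P(R,\rho)}\mathcal E_0\ \asymp\ \min\Big\{1,\ \max_{0\le j<N}R^j\sqrt{H(\Lambda^{N-j})/M}\Big\}.$$
*For fixed $R$ and $N$, this tends to zero if and only if $K\log(1+\Lambda^{\theta N}/K)=o(M)$.*

**Remark 4.8.** **1.** The constants in (4.3) do not depend on $N$, so there are two separate exponential obstructions. For $K\ge M$, the case $j=0$ gives an error bounded away from zero unless $M\ge(c\Lambda)^{\theta N}$. For every width, the case $j=N-1$ gives an error at least $cN^{-3}$ unless $M\ge(R/1000)^{2(N-1)}$. The second is a time-homogeneous neural network counterpart of the amplification found in [7].

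**2.** For the fixed box $[-1,1]^q$ in setting (ii), (4.3) holds with one extra factor $1/\Gamma$. To see this, divide states, actions and costs by $\Gamma$. This preserves (Hd), (HR) and (HF). It changes the class only through the constraint on $\beta_0$, which the proof does not use.

The rest of this section proves Theorem 4.6. In the problem we build, the policies learned after date $j$ are steep, so simulated costs oscillate rapidly with the action. At date $j$ the minimizer accepts a small real cost in order to fit this oscillation. At each earlier date it accepts a larger cost in order to avoid the previous one.

**Parameters.** Put $h=N-j$, $J=j+1$ and $\omega=10^{-3}$. Put $t=(c_0\Lambda)^h$, where $c_0$ is fixed in Appendix E; taking $C$ large ensures $t\ge1$. Set
$$\varepsilon_*=\min\{1,\sqrt{H(t)/M}\}\ge\sqrt{(\log 2)/M},\qquad S=\min\{K-3,\lfloor t^\theta\rfloor,\lfloor M/512\rfloor\}.$$
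Let $R'=R$ if $j=0$, and $R'=\min\{R,M/J^3\}$ otherwise. We assume $R'\ge10^4$ until the last step of the proof. Set
$$\lambda=R'/1000,\qquad\kappa=c'\min\{\varepsilon_*,J^{-3}\lambda^{-j}\},$$
where the constant $c'\le10^{-7}$ is chosen later. Let $L=1$ if $q\ge2$, and $L=h$ if $q=1$.

**States.** Identify a real number with the corresponding point of the first coordinate axis. The space $\mathcal X$ consists of the following pieces, and $\mu$ is uniform on each.

- The *anchors* $x_-=1/4$ and $x_+=1$, the *router* $0$, and the *sink* $-\omega/J$. Each has mass $1/8$.
- A set $Z$ of $S$ points of $\ell\mathbb Z^d$ in the ball of centre $-3\omega$ and radius $\omega$, where $\ell=\omega S^{-1/d}/(2\sqrt d)$. Its mass is $1/8$.
- *Segments* $I_l=\{\frac12+\ell_l(2+y):y\in[0,1]\}$ for $1\le l\le L$, where $\ell_l=2^{l-L}/12$. Each has mass $1/(8L)$ and lies in $[1/2,3/4]$.
- *Cells* $D_i=\{\frac\omega{2J}+w(4i-4+y):y\in[0,3]\}$ for $1\le i\le J$, where $w=\omega/(8J^2)$. They lie in $[\omega/(2J),\omega/J]$. Their masses are $p_i=6/(JR')$ for $i<J$, and $p_J=\frac14-\sum_{i<J}p_i\ge\frac18$.

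We call $y$ the *position* in a segment or cell.

Apply Lemma 2.2 to $Z\cup\{0\}$. It gives $\delta=c_1\Gamma S^{-1/\theta}$, with a constant $c_1\le1$, such that any values in $[0,2\delta]$ on $Z$ are taken by a network $\varphi$ with $\varphi(0)=0$. This network has $S+1$ neurons, inner weights and biases bounded by $\eta$, and outer weights of total size at most $0.01\gamma$.

**Dynamics.** Write $[x]=\min(x_+,1)$ and $\|x\|={\rm dist}(x,\mathbb Z)$. The *level* of an action is $s=a_1/(\omega\Gamma)$. With $s_i=6+4(i-1)/J$, define
$$\chi_1(s)=[s],\qquad\chi_i(s)=[J(s-s_i)+3]\quad(2\le i\le J),$$
$$\psi_i(s)=(1-J|s-s_{i+1}|)_+\quad(i<J),\qquad\psi_J=0,$$
$$b(a)={\rm dist}\big((a_1-6\omega\Gamma)_+,\,2\delta\mathbb Z\big)\in[0,\delta].$$
At most one $\psi_i$ is nonzero at any level.

The noise has four independent components. The variables $\xi$ and $U$ are uniform on $[0,1]$, $\iota$ is uniform on $\{1,\dots,J\}$, and $T$ has the symmetric triangular density on $[0,1]$. Let $\Phi_l(v)$ be the point of $I_l$ with position
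$$2\big\|\xi\rho v/(2\ell_l)+U\big\|.$$
It is $\rho$-Lipschitz in $v$, and it is uniform on $I_l$ for every $v$. The transitions are as follows.

- From $Z$, go to $\Phi_1(b(a))$.
- If $q\ge2$, go from $I_1$ to $\Phi_1(a_q)$. If $q=1$ and $l<L$, go from $I_l$ to $\Phi_{l+1}(a_q)$.
- From the router, go to position $T+2\psi_\iota(s)$ in $D_\iota$.
- From all other states, go to the sink.

**Costs.** Let $f_i=\kappa\lambda^{i-1}/p_i$. Then $f_i\le167J\kappa\lambda^j\le w$. Set
$$f(x_-,a)=[a_q-0.02\Gamma],\qquad f(x_+,a)=[0.71\Gamma-a_q],$$
$$f=f_i\,[2-y]\,\chi_i(s)\ \text{ on }D_i,\qquad g=\omega(y-\tfrac12)\ \text{ on }I_L .$$
Both costs vanish elsewhere.

**The problem belongs to $\mathcal P(R,\rho)$.** The density is at most $8L$ on segments, $8$ at the sink and $6/(Jp_i)\le R'$ on cells. It is Lipschitz in $(x,a)$, with a constant depending only on $N$ and $R$.

On each piece, $F$ is independent of $x$ and $\rho$-Lipschitz in $a$. Between two segments, or among the router, sink and cells, the distance of the images is at most an absolute constant times the distance of the states. All other pairs of pieces are at distance at least $\omega$. So (HF) holds for $\rho\ge C$.

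Since $f_i\le w$, the costs are Lipschitz with an absolute constant. Dividing them by this constant gives (HR) and does not change the minimizers; we omit this factor.

Finally, $f\ge0$ and $P^ag\equiv0$. The policy $A^*$ with $A_q^*(x)=0.98\Gamma(x_1-\frac14)_+$ and other coordinates zero has no running cost. It is therefore optimal, $V_0=0$, and
$$\hat V_0(x)-V_0(x)\ge f(x,\hat a_0(x)).\tag{4.4}$$

**Two lemmas.** Call $A$ *steep* if $|A_q(x)-A_q(x')|\ge\frac\Gamma2|x-x'|$ on $[1/2,3/4]$.

**Lemma 4.9.** *With probability at least $1/2$, the policies $\hat a_{j+1},\dots,\hat a_{N-1}$ are all steep.*

For a sample path that starts in $Z$ at date $j$, the cost depends on the first action only through $b=b(a)$. Write it as $Y^m[b]$. The largest possible gain from fitting these paths is
$$G=\sum_{z\in Z}\ \max_{b\in[0,\delta]}\ \sum_{m:X^m=z}\big(Y^m[0]-Y^m[b]\big).$$

**Lemma 4.10.** *There are constants $c_2,p>0$ such that, conditionally on any steep $\hat a_{j+1},\dots,\hat a_{N-1}$, we have $G\ge c_2M\varepsilon_*$ with probability at least $p$.*

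The proofs are in Appendices D and E.

**Proof of Theorem 4.6.** Say that a policy *pays on* $D_i$ if $\chi_i=1$ throughout $D_i$ under that policy. At a given date, let $M_i$ count the samples that start in $D_i$. Let $M_i'$ count those that start at the router and whose first noise has $\iota=i$.

*Step 1: Constraints and competitors.* The level of a policy is $(1/\omega)$-Lipschitz in $x$. The cells are within $5\omega$ of $Z$ and within $\omega/J$ of the router. Hence:

(a) if $b(A(z))>0$ for some $z\in Z$, then $A$ pays on $D_1$;

(b) if $\psi_i>0$ at the router under $A$, then $A$ pays on $D_1,\dots,D_{i+1}$.

Fix a date $k\le j$, an index $i\le J$ and values $(b_z)\in[0,\delta]^Z$. By the periodicity of $b$ above level $6$, we can choose $\varphi$ so that the first action coordinate $u=\omega\Gamma s_i+\varphi$ produces these values on $Z$. Since $s_i\le10$, the network $u$ uses $S+2$ neurons and outer weights of total size at most $0.02\gamma$. Also $|u|\le0.02\Gamma$.

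If $q\ge2$, let $A^i$ be $\hat a_k$ with its first coordinate replaced by $u$. If $q=1$, let $A^i=A^*+u$. In both cases $A^i\in\mathcal A$. Its level is $s_i$ at the router and at most $s_i+1/J$ on the cells, so it has no cost on $D_l$ for $l>i$.

Paths that start at an anchor, at the sink or in a segment cost no more under $A^i$ than under $\hat a_k$. For $q\ge2$ their costs are unchanged. For $q=1$, the policy $A^i$ has no anchor cost, and a path started in a segment at a date $k\le j$ is at the sink at time $N$. It remains to compare the paths that start in $Z$, in the cells or at the router.

*Step 2: The policy $\hat a_j$ pays on $D_1$.* We have $\mathbb E[f_1M_1]=\kappa M\le c'M\varepsilon_*$. Choose $c'\le c_2p/2$. By Lemmas 4.9 and 4.10 and Markov's inequality, the event $G>f_1M_1$ has probability at least $p/4$.

On this event, suppose that $\hat a_j$ does not pay on $D_1$. By (a) and (b), it has $b=0$ on $Z$, and all $\psi_i$ vanish at the router. Take $A^1$ with the values $(b_z)$ that attain $G$. The router paths are the same under both policies, so
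$$M\big(\widehat{\mathcal J}_j(A^1)-\widehat{\mathcal J}_j(\hat a_j)\big)\le f_1M_1-G<0 .$$
This contradicts minimality.

*Step 3: Amplification.* Suppose $j\ge1$. Consider the event that, at all dates $k<j$ and for all $i$,
$$M_i\le2p_iM,\qquad \frac M{16J}\le M_i'\le\frac M{4J}.$$
By Chebyshev's inequality it fails with probability at most $J^2(JR'/6+32J)/M\le1/2$. It is independent of the event of Step 2.

On both events, we show by induction that $\hat a_{j+1-i}$ pays on $D_i$ for $i=1,\dots,J$. Assume this for some $i<J$, put $k=j-i$, and suppose that $\hat a_k$ does not pay on $D_{i+1}$. By (b), $\psi_l=0$ at the router for all $l\ge i$. Compare $\hat a_k$ with $A^{i+1}$, chosen with $b_z=b(\hat a_k(z))$.

- Paths from $Z$ are unchanged.
- A router path with $\iota=i$ costs $f_i$ under $\hat a_k$, because it lands at a position in $[0,1]$ and $\hat a_{k+1}$ pays on $D_i$. Under $A^{i+1}$ it lands in $[2,3]$ and costs nothing. The saving is $f_iM_i'\ge\kappa\lambda^{i-1}MR'/96$.
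- Other router paths change for at most one value $\iota=l<i$. The loss is at most $f_lM_l'\le\kappa\lambda^{i-2}MR'/24\le42\kappa\lambda^{i-1}M$.
- On paths from the cells, the loss is at most $\sum_{l\le i+1}f_lM_l\le4\kappa\lambda^iM=\kappa\lambda^{i-1}MR'/250$.

For $R'\ge10^4$ we have $R'/96>42+R'/250$. So $A^{i+1}$ is strictly better than $\hat a_k$, a contradiction.

*Step 4: Conclusion.* With probability at least $p/8$, the policy $\hat a_0$ pays on $D_J$. The mean of $[2-y]$ over $[0,3]$ is $1/2$. By (4.4),
$$\mathcal E_0\ge c\,p_Jf_J=c\,\kappa\lambda^j\ge c\min\{J^{-3},\lambda^j\varepsilon_*\}.$$
If $R'=R$, this is (4.3). If $R'=M/J^3<R$, then $\lambda^j\varepsilon_*\ge\lambda\varepsilon_*\ge cJ^{-3}$, and (4.3) holds again.

It remains to treat $j\ge1$ with $R'<10^4$. Then $M<10^4J^3$, and the problem built for $j=0$ already has $\mathcal E_0\ge c/\sqrt M\ge cJ^{-3}$. ∎

## 5. Conclusion

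The statistical error of NNContPI is governed by the entropy of the policy class at the scale resolved by the closed-loop dynamics. Limiting the width makes the convergence exponent independent of the horizon. Limiting only the norm does not. The powers of $R$ are also unavoidable for a general training distribution.

The lower bound is a worst-case statement: the hard problem depends on the parameters, and for a fixed action box it loses one factor $\Gamma$. We have not treated the second algorithm of [6], Hybrid-Now.

## Appendix A. Proof of Lemma 2.1

Write $\tilde x=(x,1)$ and $\phi_w(x)=(w\cdot\tilde x)_+$ for $w\in\mathbb S^d$. Let
$$\mathcal B_K=\Big\{\sum_{i\le K}\beta_i\phi_{w_i}:\ \sum|\beta_i|\le1\Big\}.$$
Norms are those of $L^2(\nu)$. We first prove
$$\log\mathcal N(\mathcal B_K,\tau)\le CH(1/\tau),\qquad0<\tau\le1.\tag{A.1}$$

*Step 1: Nets of half-spaces.* Let $\nu'$ be the average of the law of $\tilde x$ under $\nu$ and the uniform law on $\mathbb S^d$. Let $\Delta(w,w')$ be the $\nu'$-measure of the symmetric difference of $\{z:w\cdot z>0\}$ and $\{z:w'\cdot z>0\}$. The uniform part gives $|w-w'|\le2\pi\Delta(w,w')$.

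We use Haussler's packing lemma [4], [10, Lemma 5.14]. It states that if a family of sets has $O(m^d)$ traces on any $m$ points, with $d>1$, then a subfamily whose pairwise symmetric differences have probability above $\tau$ has $O(\tau^{-d})$ members. The statement for counting measures extends to all probability measures by sampling. Our half-spaces satisfy the hypothesis. For $d=1$ the conclusion holds directly: as $w$ goes round the circle, each point changes side at most twice, so the circle has $\Delta$-length at most $2$.

Thus for each $l\ge0$ there is a $2^{-l}$-net $W_l$ of $(\mathbb S^d,\Delta)$ with $|W_l|\le C2^{ld}$.

*Step 2: Approximation by affine spaces.* Fix $l\ge0$, and put $k=\min(K,2^{ld})$ and $l'=l+\lceil\log_2k\rceil$. Let $\pi_{l'}w$ be a nearest point to $w$ in $W_{l'}$. For $l\le i<l'$, let $\pi_iw$ be a nearest point to $\pi_{i+1}w$ in $W_i$, with a fixed rule for ties. Then $\Delta(w,\pi_iw)\le2^{1-i}$.

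Put $\phi_w^i=(w\cdot\tilde x)\mathbf 1\{\pi_iw\cdot\tilde x>0\}$. It differs from $\phi_w$ on a set of $\nu$-measure at most $C2^{-i}$, and there $|w\cdot\tilde x|\le\sqrt2|w-\pi_iw|$. Hence
$$\|\phi_w-\phi_w^i\|\le C2^{-3i/2}.$$
For $u\in\mathcal B_K$, define $u^i$ by replacing each $\phi_w$ by $\phi_w^i$. Decompose
$$u=u^l+\sum_{i=1}^{l'-l}(u^{l+i}-u^{l+i-1})+(u-u^{l'}).$$

The last term has norm at most $C2^{-3l/2}k^{-1/2}$.

The function $\phi_w^{l+i}-\phi_w^{l+i-1}$ lies in a space of dimension at most $d+1$ determined by $\pi_{l+i}w$. Take an orthonormal basis of each of these spaces. The $i$-th increment then lies in $C2^{-3(l+i)/2}$ times the absolutely convex hull of $n_i\le C2^{(l+i)d}$ unit vectors. By Maurey's sampling argument, each point of this hull is within $k_i^{-1/2}$ of an average of $k_i$ terms, each of which is zero or a signed basis vector. There are at most $(e(1+2n_i/k_i))^{k_i}$ such averages. Choose $k_i=\lceil k2^{-i}\rceil\le3k2^{-i}$. The errors sum to at most $C2^{-3l/2}k^{-1/2}$, and the logarithms of the counts sum to at most $Ck\log(2+2^{ld}/k)$.

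The first term $u^l$ lies in a fixed space of dimension at most $C2^{ld}$. It also lies in one of at most $(e(1+|W_l|/K))^K$ spaces of dimension at most $K(d+1)$, since it involves at most $K$ points of $W_l$.

Consequently, for a constant $C_*\ge1$, the set $\mathcal B_K$ is within distance
$$\tau_l=C_*2^{-3l/2}k^{-1/2}$$
of a union of at most $\exp(Ck\log(2+2^{ld}/k))$ affine spaces of dimension at most $Ck$.

*Step 3: Refining a cover.* Let $l_1<l$, and cover $\mathcal B_K$ by balls of radius $2\tau_{l_1}$. Enlarge each to radius $3\tau_{l_1}$, intersect it with each affine space above, and cover the intersection by balls of radius $\tau_l$. The volume bound gives
$$\log\mathcal N(\mathcal B_K,2\tau_l)\le\log\mathcal N(\mathcal B_K,2\tau_{l_1})+Ck\log(2+2^{ld}/k)+Ck\log(7\tau_{l_1}/\tau_l).$$
Also $\mathcal N(\mathcal B_K,2\tau_0)=1$. Let $l_0$ be the largest $l$ with $2^{ld}\le K$.

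For $l\le l_0$, induction with $l_1=l-1$ bounds the left side by $C2^{ld}$. In this range $\tau_l^{-\theta}\asymp2^{ld}$.

For $l>l_0$, the choice $l_1=l_0$ bounds it by $CK(l-l_0)$. In this range $\tau_l^{-\theta}/K\asymp2^{3\theta(l-l_0)/2}$.

In both cases the bound is at most $CH(1/\tau_l)$. Consecutive $\tau_l$ have bounded ratios, so (A.1) follows from (2.1).

*Step 4: The policy class.* In setting (i), each network lies in $\sqrt2\,\Gamma\mathcal B_{K+1}$. Replacing $K$ by $K+1$ at most doubles $H$. Cover each coordinate at scale $\tau/\sqrt q$ and use (2.1).

In setting (ii), a neuron with $|b|>\eta$ either vanishes on the ball or differs by a constant from the neuron with bias $\eta$. So $u=v+u_0$, where $v\in\mathbb R$, $u_0$ is as in (i), and $|u_0|\le2\Gamma$. Choose at most $2\Gamma/\tau$ points that cut $\mathbb R$ into intervals on which the relevant coordinate of $\sigma$ varies by at most $\tau$. If $v$ is farther than $2\Gamma$ from all these points, then $\sigma(u)$ is within $\tau$ of one of at most $1+2\Gamma/\tau$ constants. Otherwise $v$ is within $\tau$ of one of $C(\Gamma/\tau)^2$ fixed values. This adds at most $C\log(2\Gamma/\tau)\le CH(\Gamma/\tau)$ to the entropy. ∎

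## Appendix B. Proof of Lemma 2.2

For $\zeta\in\mathbb R^Z$, let
$$D(\zeta)=\sup_{|w|=1,\,|b|\le1}\Big|\sum_z\zeta_z(w\cdot z+b)_+\Big|.$$
This is the support function of the absolutely convex hull of the neurons restricted to $Z$. A point of this hull can be written with at most $S$ neurons: if more are used, move along a linear dependence, in a direction that does not increase the $\ell^1$ norm of the coefficients, until one vanishes. Since $|\zeta|_2\ge S^{-1/2}|\zeta|_1$, it suffices to prove $D(\zeta)\ge c\,\ell^{3/2}|\zeta|_2$.

Let $\ell_0=\ell/(\pi\sqrt d)$ and $\phi(v)=(v+1)_+-2v_++(v-1)_+$. Put
$$G_w(b)=\sum_z\zeta_z\,\phi\big((w\cdot z-b)/\ell_0\big).$$
Then $G_w$ is supported in $[-1/2,1/2]$ and $|G_w|\le4D(\zeta)/\ell_0$.

The Fourier transform $\hat\phi(v)=(\sin(v/2)/(v/2))^2$ is at least $1/2$ on $[-1,1]$. Let $\hat\zeta(\xi)=\sum_z\zeta_ze^{-i\xi\cdot z}$. Apply Plancherel's identity in $b$, integrate over the directions $w$, and use polar coordinates:
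$$\frac{D(\zeta)^2}{\ell_0^2}\ge c\,\ell_0^2\int_{|\xi|\le1/\ell_0}|\xi|^{1-d}|\hat\zeta(\xi)|^2d\xi\ge c\,\ell_0^{d+1}\int_{[-\pi/\ell,\pi/\ell]^d}|\hat\zeta(\xi)|^2d\xi .$$
The last integral equals $(2\pi/\ell)^d|\zeta|_2^2$, because $Z\subset\ell\mathbb Z^d$. Hence $D(\zeta)^2\ge c\,\ell^3|\zeta|_2^2$. ∎

## Appendix C. Proof of Lemma 4.4

Put $h=N-n$ and condition on the later policies. Then $\widehat{\mathcal J}_n(A)$ is an i.i.d. average with mean $\mathcal J_n(A)$.

Consider two paths with the same initial state and noise, and first actions $a,a'$. Their distance at time $n+1$ is at most $\varrho(\varepsilon_{n+1})|a-a'|$. The step to a later time $k$ multiplies it by at most $(1+\Gamma)\varrho(\varepsilon_k)$. Hence $Y^m/(h+1)$ is bounded by $1$ and is Lipschitz in $a$ with constant
$$W_m=(1+\Gamma)^{h-1}\prod_{k=n+1}^N\varrho(\varepsilon_k^m)\ge1 .$$
Let $\bar W=(\frac1M\sum_m W_m^2)^{1/2}$. Use independence together with either $\bar W\le\max_mW_m$ or Jensen's inequality. This gives $\Gamma\,\mathbb E\bar W\le\Lambda^h$.

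Let $\nu$ be the probability measure with weights proportional to $W_m^2$ at the points $X^m$. The empirical $L^2$ distance between the normalized costs of $A$ and $A'$ is at most $\bar W\|A-A'\|_{L^2(\nu)}$. Doubling the radius in Lemma 2.1 lets us take the centres in $\mathcal A$. So the normalized costs have empirical entropy at most $CH(\Gamma\bar W/\tau)$ at scale $\tau\le1$.

Symmetrization and Dudley's entropy bound [15, Lemma 2.3.1 and Corollary 2.2.8] give
$$\mathbb E\,\varepsilon_n^{\rm esti}\le\frac{C(h+1)}{\sqrt M}\,\mathbb E\int_0^1\sqrt{1+H(\Gamma\bar W/\tau)}\,d\tau .$$
By (2.1), the integrand is at most $C\tau^{-\theta/2}(1+\Gamma\bar W/\Lambda^h)\sqrt{H(\Lambda^h)}$. Since $\theta<2$, the lemma follows. ∎

## Appendix D. Proof of Lemma 4.9

By Hoeffding's inequality, with probability at least $1-2Ne^{-M/128}\ge1/2$, each anchor is drawn at least $M/16$ times at each date after $j$. Work on this event.

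No transition leads to an anchor. Apart from anchor costs, the total cost of any path is at most $\omega$ in absolute value. So $\widehat{\mathcal J}_k(A^*)\le\omega$, whereas a policy with cost $1$ at an anchor has empirical cost at least $1/16-\omega$. Every minimizer $A$ therefore satisfies
$$A_q(1/4)<0.02\Gamma+1,\qquad A_q(1)>0.71\Gamma-1 .$$

We show that these inequalities imply steepness. They are open conditions and steepness is a closed one, so we may assume that $A_q$ comes from a network $u$. This network satisfies the same inequalities and is $\Gamma$-Lipschitz. Hence $|u|\le\Gamma$ on $[1/4,1]$, and $A_q=u$ there.

On the first axis, a term $\phi(x)=\beta(w\cdot x+b)_+$ of $u$ has at most one kink, and $|\phi'|\le\eta|\beta|$. If $x\in[1/2,3/4]$ is not the kink, then $\phi'$ is constant on $(1/4,x]$ or on $[x,1)$. Both intervals have length at least $1/4$. Thus
$$\int_{1/4}^1(\eta|\beta|-\phi')\ge\tfrac14\big(\eta|\beta|-\phi'(x)\big),$$
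that is, $\phi'(x)\ge4(\phi(1)-\phi(1/4))-2\eta|\beta|$. Summing over the neurons gives, for almost every $x\in[1/2,3/4]$,
$$u'(x)\ge4(0.69\Gamma-2)-2\Gamma\ge\Gamma/2 .\qquad∎$$

## Appendix E. Proof of Lemma 4.10

*Step 1: Separation of paths.* Suppose $\|v\|=\tau>0$. The variable $\big|\|U+v\|-\|U\|\big|$ equals $\tau$ with probability $1-2\tau$ and is otherwise uniform on $[0,\tau]$. Its moment of order $-1/2$ is therefore at most $2\tau^{-1/2}$. For $v>0$, direct integration gives $\mathbb E\|\xi v\|^{-1/2}\le2v^{-1/2}+4\sqrt2$. So the positions $y,y'$ of $\Phi_l(v),\Phi_l(v')$ satisfy
$$\mathbb E|y-y'|^{-1/2}\le8+3\big(\rho|v-v'|/(2\ell_l)\big)^{-1/2}.\tag{E.1}$$

Run two paths from $Z$ at date $j$ with the same noise and with values $b\ne b'$. Let $y_k,y_k'$ be their positions at time $k>j$. Put $m_k=\mathbb E|y_k-y_k'|^{-1/2}$ for $k>j$, and $m_j=(|b-b'|/\Gamma)^{-1/2}$. By steepness, $\ell_{l+1}=2\ell_l$ and (E.1),
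$$m_{k+1}\le8+\Lambda_*^{-1/2}m_k,\qquad\Lambda_*=\rho\Gamma/72\ge4 .$$
If $|b-b'|\ge\Gamma\Lambda_*^{-h}$, it follows that $m_N\le17$. Both paths end in $I_L$, so Markov's inequality gives
$$\mathbb P\big(|Y[b]-Y[b']|\ge\omega/34^2\big)\ge1/2 .\tag{E.2}$$

The interval $[0,\delta]$ contains $n_0\ge c_1\Lambda_*^hS^{-1/\theta}$ points with this spacing. Take $c_0=c_1/288$. Since $\Lambda_*\ge\Lambda/144$ and $S\le t^\theta$,
$$n_0\ge2tS^{-1/\theta}\ge2,\qquad\log n_0\ge\tfrac12\log(1+t^\theta/S).\tag{E.3}$$

*Step 2: The gain at one point.* Condition on the number $m$ of samples at $z\in Z$, and suppose $m\ge32$. Let $G_z\ge0$ be the corresponding term of $G$.

Shifting the last $U$ by $1/2$ modulo $1$ changes the sign of the whole process $Y[\cdot]$. This process is therefore symmetric. With independent random signs $r_i$,
$$\mathbb EG_z=\mathbb E\max_b\sum_{i\le m}r_iY^i[b].$$
Keep $n_1=\min(n_0,\lfloor e^{m/32}\rfloor)$ of the points from Step 1. By (E.2) and Hoeffding's inequality, a given pair is separated by $\omega/34^2$ on fewer than $m/4$ samples with probability at most $e^{-m/8}$. Hence, with probability at least $1/2$, the $n_1$ vectors $(Y^i[b])_{i\le m}$ are at mutual Euclidean distance at least $c\sqrt m$.

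We use Talagrand's Sudakov minoration for Bernoulli processes [14, Chapter 5]. It states that if $n_1$ vectors $v$ have entries bounded by $1$ and mutual Euclidean distances at least $\tau$, then
$$\mathbb E\max_v\sum_ir_iv_i\ge c\min\{\tau\sqrt{\log n_1},\,\tau^2\}.$$
The expectation over the signs is nonnegative in all cases, and $\log n_1\ge\min(\log n_0,m/64)$. Therefore
$$\mathbb EG_z\ge c\min\{\sqrt{m\log n_0},\,m\}.$$

*Step 3: Conclusion.* The number of samples at $z$ has mean $M/(8S)\ge64$. It is at least half its mean with probability at least $1/2$. Summing over $z$,
$$\mathbb EG\ge c\min\{\sqrt{MS\log n_0},\,M\}.$$
If $S=K-3$ or $S=\lfloor t^\theta\rfloor$, then (E.3) gives $S\log n_0\ge cH(t)$. If $S=\lfloor M/512\rfloor$, it gives $S\log n_0\ge cM$. So for a constant $c_2>0$,
$$\mathbb EG\ge2c_2M\varepsilon_*\ge c\sqrt M .$$
Changing one sample changes $G$ by at most $1$, so ${\rm Var}\,G\le M$ by the Efron–Stein inequality. The Paley–Zygmund inequality now gives $\mathbb P(G\ge c_2M\varepsilon_*)\ge p$ for a constant $p>0$. ∎
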